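# Fullerenes and the hardest triangulations of the sphere to fill

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangulation of the 2-sphere with $v\ge13$ vertices can be filled with at most $2v-10$ tetrahedra. Doyle, Ellison and Wang constructed, for every such $v$, a triangulation that needs this many. We prove that *every* triangulation with vertex degrees 5 and 6 needs this many, apart from three explicit families. For $v\ge29$ this classifies the extremal triangulations of minimum degree 5. It also gives the asymptotic number of all extremal triangulations, which has order $v^9$.

## 1. Introduction

Let $\sigma$ be a simplicial 2-sphere with $v$ vertices. Let $\operatorname{tetvol}(\sigma)$ be the least number of tetrahedra in a simplicial 3-ball with boundary $\sigma$. Coning from a vertex gives
$$\operatorname{tetvol}(\sigma)\le 2v-4-\operatorname{maxdeg}(\sigma),$$
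which is at most $2v-10$ when $v\ge13$. Call $\sigma$ *extremal* if $v\ge13$ and $\operatorname{tetvol}(\sigma)=2v-10$. An extremal triangulation has maximum degree 6.

### Previous results

Sleator, Tarjan and Thurston [STT] proved that extremal triangulations exist for all large $v$. Mathieu and Thurston [MT] outlined a second proof using flows. Pournin [P] settled the related flip-distance problem for all $v\ge13$.

Doyle, Ellison and Wang [DEW1] proved that an explicit triangulation $T_v$ is extremal for every $v\ge13$, and reported several further tube-shaped families. All these results concern specially constructed examples.

The last section of [DEW1] predicts that a triangulation with degrees 5 and 6 is usually extremal. It names tubes of types $(4,2)$ and $(3,3)$ as the only known exceptions, and leaves both a precise statement and a proof open.

### New results

A *fullerene triangulation* is one with all degrees 5 or 6. It has exactly twelve vertices of degree 5. Call it *exceptional* if it has four faces, connected along edges, all of whose vertices have degree 5.

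**Theorem 1.**

(a) Every non-exceptional fullerene triangulation is extremal.

(b) For each $v\ge29$ there are at most three exceptional fullerene triangulations, and none of them is extremal.

Hence, for $v\ge29$, a triangulation of minimum degree 5 is extremal if and only if it is a non-exceptional fullerene triangulation.

The exceptions are the tubes of types $(4,2)$ and $(3,3)$, together with those of type $(5,0)$, which are not listed in [DEW1].

**Corollary 2.** Up to orientation-preserving isomorphism, the number of extremal triangulations with $v$ vertices is
$$(1+o(1))\,\frac{809}{2^{15}3^{13}5^2}\sum_{d\mid v-2}d^9 .$$

*Proof.* By [ES1, Theorem 1.1] and [ES2, §1.3], this is the asymptotic number both of oriented triangulations of maximum degree at most 6 and of oriented fullerene triangulations. Apply Theorem 1. ∎

By [STT], every Hamiltonian cycle of an extremal triangulation also gives two triangulations of the $v$-gon at the maximum flip distance $2v-10$.

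We do not classify extremal triangulations with a vertex of degree less than 5; these form a vanishing fraction of the total. Nor do we decide the finitely many exceptional triangulations with $v\le28$. The table in [DEW1] lists the $(4,2)$ tube with 28 vertices as extremal, which makes the threshold 29 sharp.

### Results used

**[T]** ([DEW2, Proposition 4, Theorems 2 and 4].) An integral 3-chain of minimum $\ell^1$-norm with boundary $\sigma$ is called a *taut filling*. Every taut filling is a simplicial 3-ball without interior vertices, and it is flag: every clique spans a simplex. In particular its norm is $\operatorname{tetvol}(\sigma)$.

**[D]** (Došlić [Do].) In a fullerene triangulation, no cycle of length at most 4 has vertices on both sides.

We also use the extremality of $T_v$, for one family of tubes in Section 7.

Unlike [STT, MT, DEW1], our main argument uses no volume potential. Suppose a filling has fewer than $2v-10$ tetrahedra. Submodularity shows that all its vertex stars are small (Section 4), and a count then shows that they cannot all be small (Sections 5 and 6).

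## 2. Small discs

From now on $\sigma$ is a fullerene triangulation. The terms *5-vertex*, *6-vertex*, *face* and *distance*, and the symbols $\deg$ and $\sim$ (adjacency), refer to $\sigma$.

In a triangulated surface $K$, the *angle* at a boundary vertex is the number of triangles there. Euler's formula gives
$$\sum_{\text{boundary}}(3-\text{angle})+\sum_{\text{interior}}(6-\text{degree})=6\chi(K). \tag{1}$$
A *chord* is a non-boundary edge joining two boundary vertices. A *$k$-wheel* is the cone over a $k$-cycle. A *patch* is one of the two closed discs bounded by a cycle of $\sigma$. We write $\pi(K)$ for the number of interior 5-vertices of $K$.

The next lemma is essentially the classification of short cuts in [KS].

**Lemma 3.** Let $K$ be a patch of perimeter at most 6, with an interior vertex and $\pi(K)\le5$. Then $K$ is a 5-wheel, a 5-wheel with one triangle attached, a 6-wheel, or one of the following chordless patches.

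| Patch | Angles | Interior vertices |
|---|---|---|
| $P_2$ | $3,2,2,3,2,2$ | two 5-vertices |
| $P_3$ | $3,2,3,2,3,2$ | three 5-vertices |
| $P_4$ | $3,3,2,3,3,2$ | four 5-vertices |
| $P_5$ | $2,4,2,3,3,3$ | five 5-vertices, spanning a triangulated pentagon |
| $P_6$ | $3,2,3,3,3,3$ | those of a copy of $P_5$, and one 6-vertex |

*Proof.* Use induction on the perimeter, then on the number of vertices. If $K$ has a chord, cutting along it shows that $K$ is a 5-wheel with a triangle attached.

Otherwise all angles are at least 2, and by (1) some angle equals 2. Delete that vertex. Its interior neighbour $y$ becomes a boundary vertex, of angle $\deg y-2$, in a smaller patch $K'$. If $K'$ has no interior vertex, $K$ is a wheel.

If it has one, $K'$ is on the list. The angles of $K$ arise from those of $K'$ by changing a 3 or a 4 into a 2 and raising both neighbouring angles by 1. Changing a 3 raises $\pi$ by 1. Starting from $(1,3,2,2,2,3)$ and keeping $\pi\le5$, this produces exactly $P_2,\dots,P_6$. ∎

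Call $\sigma$ *wide* if every patch of perimeter at most 6 with $\pi=6$ has angles $(3,3,3,3,3,3)$.

**Lemma 4.** Let $\sigma$ be wide.

(a) Every cycle of length at most 5 bounds a 5-wheel or a patch without interior vertices. In particular, 3-cycles are faces, $\sigma$ has no 4-clique, and any two common neighbours of a non-adjacent pair are adjacent.

(b) A 6-cycle with an angle other than 3 bounds a patch with $\pi\le5$.

(c) Let $p\sim q$ both have distance 2 from $a$. The faces on $pq$ can be named $xpq$ and $zpq$ so that $x\sim a$ and $z$ has distance 3 from $a$.

*Proof.* Some side of any cycle has $\pi\le6$, so (a) and (b) follow from Lemma 3 and the definition.

For (c), take paths $aup$ and $au'q$. If neither $u$ nor $u'$ can serve as $x$, the 5-cycle $aupqu'$ has at most one chord. It therefore bounds a wheel, whose centre is $x$. Since $z\not\sim x$, part (a) gives $z\not\sim a$. If $z$ had distance 2, there would be a face $x'pz$ with $x'\sim a$. Then $x'\sim x$, forcing $\deg p=4$. ∎

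**Lemma 5.** Let $Y$ be any triangulated disc of perimeter $\ell\ge6$, with angles at most 3 and interior degrees at most 5. Then $Y$ has at most four interior vertices. If $\ell\ge7$, then either $Y$ is the *strip* with triangles $w_iw_{i+1}w_{i+2}$, $1\le i\le\ell-2$, or its angles are
$$\text{(A) }(1,3,3,1,3,2,3),\qquad \text{(B) }(1,3,3,2,2,3,3),\qquad \text{(C) }(1,3,3,3,1,3,3,3).$$
In case (C) it has ten vertices.

*Proof.* Suppose $Y$ has no interior vertex. A triangle bounded by three chords forces $\ell=6$. If there is no such triangle, the triangles form a path, which must zigzag because the angles are at most 3.

Otherwise cut along all chords, and take a piece $Y'$ with an interior vertex. Its angles are at least 2. So $Y$ is obtained from $Y'$ by attaching single triangles along disjoint edges whose ends both have angle 2.

The interior vertices of $Y'$ induce a contractible complex $H$. Around a vertex of $H$, boundary vertices occur in runs of length at least 2, since a run of length 1 would have angle at least 4. As the degree is at most 5, there is at most one run. Thus $H$ is a vertex, an edge or a disc. The first two cases give $\ell\ge7$ only in the forms (A), (B), (C).

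Suppose $H$ is a disc. A boundary vertex of $H$ with angle $\beta$ has a run of length at most $4-\beta$. So $\beta\le2$, and this vertex is opposite at most $3-\beta\le2$ boundary edges of $Y'$. Hence $Y'$ has no two consecutive angles 2, and $Y=Y'$. Now $6\le\ell\le\sum(3-\beta)$. By (1), $\ell=6$ and $H$ has no interior vertex. Since its angles are at most 2, it has at most two triangles. ∎

## 3. The deficiency

Let $\tau$ be a taut filling of $\sigma$. Write $x\approx y$ for adjacency in $\tau$, and call an edge of $\tau$ *inner* if it is not in $\sigma$. Let $\operatorname{st}s$ be the set of tetrahedra containing a simplex $s$.

For a set $B$ of tetrahedra, let $\partial B$ be the set of triangles lying in exactly one of them. Let $\deg_Bx$ be the number of triangles of $\partial B$ at $x$. Define
$$\delta(B)=|\partial B|-|B|=3|B|-2\,\#\{\text{pairs in }B\text{ sharing a triangle}\}.$$
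If $B$ is a ball with $n$ vertices, all on its boundary, and $k$ interior edges, Euler's formula gives
$$\delta(B)=n-1-k. \tag{2}$$

We use three inequalities:
$$\delta(A\cup B)+\delta(A\cap B)\le\delta(A)+\delta(B), \tag{3}$$
$$\delta(B\cup S)\le\delta(B)+\deg_{B\cup S}x-\deg_Bx\qquad(S\subseteq\operatorname{st}x), \tag{4}$$
$$\delta(B)\ge\deg_Bx. \tag{5}$$

Inequality (3) follows from the second formula for $\delta$. Next, $\delta(B\cap\operatorname{st}x)=\deg_Bx$, because each tetrahedron at $x$ contributes exactly one boundary triangle missing $x$. So (4) is (3) with $A=(B\cup S)\cap\operatorname{st}x$.

For (5), replace $B$ by the cone from $x$ over $\partial B$, which has $|\partial B|-\deg_Bx$ tetrahedra. This cannot improve $\tau$. If equality holds in (5), the result is another taut filling.

**In Sections 4–6 we assume that $\sigma$ is wide and $\delta(\tau)\ge7$, and derive a contradiction.** This proves that every wide $\sigma$ has $\operatorname{tetvol}(\sigma)\ge2v-10$.

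## 4. Clusters are small

A *cluster at $a$* is an inclusion-maximal set $B\supseteq\operatorname{st}a$ with $\delta(B)\le\deg a$. Clusters exist because $\delta(\operatorname{st}a)=\deg a$. By (5), $\delta(B)=\deg a$. In particular $B\ne\tau$.

**Proposition 6.** Let $B$ be a cluster at $a$. Then $\Sigma=\partial B$ is a simplicial sphere with degrees at most $\deg a$. It contains all vertices of $B$ and the subcomplex $Q$ of $\sigma$ that they induce. Moreover:

(a) The vertices outside $\Sigma$ induce a connected subgraph of $\sigma$ with at least three vertices.

(b) The vertices of degree 6 in $\Sigma$ are pairwise adjacent and have the same links in $\Sigma$ as in $\sigma$.

(c) $\Sigma$ has at most 12 vertices, and at most 11 if exactly one has degree 6.

*Proof.* **Step 1: normalization.** Every vertex of $B$ lies on $\partial B$, since $\tau$ has no interior vertex. The degree bound is (5).

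Replace $B$ by the cone from $a$. This gives a taut filling and changes neither $\Sigma$ nor the deficiency of any superset of $B$. So we may assume $B=\operatorname{st}a$. Then $\Sigma$ is a sphere. By flagness, the ball $B$ contains every simplex of $\tau$ spanned by its vertices. Thus $Q=\Sigma\cap\sigma$, and each tetrahedron outside $B$ has at most one triangle in $\Sigma$.

Let $Z\neq\emptyset$ be the set of triangles of $\Sigma$ not in $\sigma$, and let $W$ be their vertex set. The other vertices of $\Sigma$ have the same links in $\Sigma$ and $\sigma$. Maximality and (4) give
$$\deg_Bw\le\deg w-1\le5\qquad(w\in W). \tag{6}$$
Both spheres satisfy $\sum(6-\text{degree})=12$. So at least $|W|\ge3$ vertices lie outside $\Sigma$.

**Step 2: $Q$ does not separate.** Let $w\in W$ be non-isolated in $Q$. Its link in $B$ is a disc inside its link in $\tau$. Each component of the difference is bounded by an arc of $\operatorname{lk}_\sigma w$, of length $\alpha$, and an arc of $\operatorname{lk}_\Sigma w$, of length $\zeta$, with the same ends. Add the corresponding tetrahedra to $B$. Then (4) and maximality give
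$$\alpha\ge\zeta+1. \tag{7}$$

Take a component of $Q$ that has an edge. Its complementary regions in $\sigma$ and in $\Sigma$ are open discs. The pairing of arcs matches their corners. It therefore matches each region $R\subset\sigma$ with a region $R'\subset\Sigma$ having the same boundary walk, of length $\ell$ say. Applying (1) to both gives
$$\pi(R)\ge\sum_{\text{corners}}(\alpha-\zeta)\ge\ell. \tag{8}$$

We claim that $\pi(R)\ge7$ whenever some vertex of $\sigma$ lies outside the closure of $R$. Suppose instead that $\ell\le\pi(R)\le6$. The boundary walk contains a cycle with vertices on both sides, which has length at least 5. So the walk is that cycle.

Lemma 3 excludes $\ell=\pi(R)=5$. Wideness then gives $\ell=6$ and $\alpha=3$ at every corner. By (8), every $\zeta$ is 2. So $R'$ is a 6-wheel with centre in $W$, contradicting (6). This proves the claim.

By (8), every region contains a vertex. There are only twelve 5-vertices, so each component of $Q$ has just one complementary region. Hence $Q$ separates neither sphere. This proves (a), and gives two further facts:

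- $Z$ is connected across inner edges.
- The component $Q_0$ of $Q$ containing $a$ has at most five 5-vertices, because $a$ is outside the closure of its complementary region.

**Step 3: the possible spheres.** If $\Sigma$ has no vertex of degree 6, it has at most 12 vertices. If it has exactly one, delete that vertex and apply Lemma 5 to get at most 11. So assume it has at least two. Then $\delta(B)=\deg a=6$.

Among the triangles of $\Sigma$ having no vertex of degree 6 in $\Sigma$, let $Y$ be the edge-connected component containing $Z$. It is a surface, since two separate fans at a vertex would require six neighbours.

Across each boundary edge of $Y$ lies a face of $\sigma$ whose third vertex, the *apex*, has degree 6 in $\Sigma$. Hence the angles of $Y$ are at most 3. A vertex of angle 3 has degree 5 in $\Sigma$, and its two boundary edges have the same apex. So each run of consecutive angles 3 has a single apex.

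If $Y$ is not a disc, (1) shows that it is an annulus with all angles 3 and no interior vertex. This gives:

> **Configuration I.** $Y$ consists of the triangles $f_i=w_iw_{i+1}w_{i+2}$, $i\in\mathbb Z/12$. There are two more vertices: $c$, adjacent to the odd $w_i$, and $c'$, adjacent to the even $w_i$.

Now let $Y$ be a disc. Its complement in $\Sigma$ is a patch $K_0\subseteq Q_0$, so all subpatches of $K_0$ have $\pi\le5$. Since $K_0$ has two interior 6-vertices, Lemma 3 shows that its perimeter is at least 7. We go through the cases of Lemma 5, deleting runs of 3's from $K_0$ to obtain a smaller patch $K$. When two runs are deleted, their apexes are distinct because degrees are at most 6.

*Case (A).* Delete the run of length two, with apex $c$. The hexagonal patch $K$ has an angle 3 and two angles 2. By Lemma 3 it has no interior 6-vertex. So every apex equals $c$, which then has seven neighbours. This is impossible.

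*Case (B).* Deleting both runs leaves a patch of perimeter 5 with two angles 3. Neither a wheel nor a triangulated pentagon has these angles.

*Case (C).* Deleting both runs leaves a quadrilateral without interior vertices, with angle 2 at both apexes. So the apexes are adjacent and $\Sigma$ has 12 vertices. Thus (b) and (c) hold.

*The strip $w_1,\dots,w_n$.* Delete $w_3,\dots,w_{n-2}$. Let $c$ and $c'$ be the apexes on the odd and even sides. The hexagonal patch $K$ has angles at most 2 at $w_2$ and $w_{n-1}$. Its angles at $c$ and $c'$ sum to $14-n$.

If $K$ has an interior 6-vertex, Lemma 3 shows that it is a wheel, so $n=10$. Otherwise the apexes of $w_1w_2$ and $w_{n-1}w_n$ lie in $\{c,c'\}$. Removing these two triangles leaves a quadrilateral without interior vertices, in which $c$ and $c'$ are opposite. If its diagonal is $cc'$, then $n=8$, and (b) and (c) hold. With the other diagonal, $n=10$.

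In both cases with $n=10$, one of $w_1,w_2$ and one of $w_9,w_{10}$ has degree at most 4 in $\Sigma$, and so lies in $W$. Since $Z$ is connected across inner edges, we obtain:

> **Configuration II.** $Y$ consists of $f_i=w_iw_{i+1}w_{i+2}$, $1\le i\le8$. The edges $w_iw_{i+1}$ are inner for $3\le i\le7$. The apexes $c,c'$ have a common neighbour $o\in\Sigma$ other than $w_3,\dots,w_8$.

It remains to exclude the two configurations.

**Step 4: the tetrahedra just outside $B$.** Every proper superset of $B$ has $\delta\ge7$. Let $\mathcal F$ be the family of those with $\delta=7$. By (3), if two members share a tetrahedron outside $B$, their union and intersection are in $\mathcal F$.

Call $w_i$ *good* if $w_i\in W$ and $\deg_Bw_i=5$. A good vertex is a 6-vertex, and $B_i=B\cup\operatorname{st}w_i$ is in $\mathcal F$ by (4). For $f_i\in Z$, let $f_ib_i$ be the tetrahedron on $f_i$ outside $B$. Note that $b_i\notin\Sigma$.

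Let $e$ be an edge of a triangle in $Z$, with good ends, and suppose it lies in $j$ tetrahedra outside $B$. The set $B\cup\operatorname{st}e$ is the intersection of two of the $B_i$, so its deficiency is 7. Direct counting gives deficiency $6+j$ if $e\in\sigma$, and $6+j-2$ if $e$ is inner. Therefore:

1. If $e=w_iw_{i+2}$, then $j=1$, and $w_iw_{i+2}b_i$ is a face of $\sigma$.
2. If $e=w_iw_{i+1}$ is inner, then $j=3$, and the middle tetrahedron is $w_iw_{i+1}b_{i-1}b_i$.

Suppose the vertices of $f_i$ are good and both $w_iw_{i+1}$ and $w_{i+1}w_{i+2}$ are inner. Let $s_i$ count how many of the triangles $w_ib_{i-1}b_i$ and $w_{i+2}b_ib_{i+1}$ are faces of $\sigma$. We claim that
$$\deg b_i\ge7-s_i. \tag{9}$$

Let the edges $b_iw_i$ and $b_iw_{i+2}$ lie in $m$ and $m'$ tetrahedra. Each number is at least 2, with equality only if the corresponding triangle is a face. The two fans share just $f_ib_i$. No other tetrahedron of one fan shares a triangle with another tetrahedron of the other, since $\tau$ has no 5-clique. Hence $U=B_i\cup B_{i+2}\in\mathcal F$ has $\deg_Ub_i=m+m'+1\ge7-s_i$. Maximality and (4) give $\deg_Ub_i\le\deg b_i$, proving (9).

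**Step 5: excluding Configuration II.** Here $w_3,\dots,w_8$ are good. By (9) with $i=4$, either $b_3\sim w_4$ or $b_5\sim w_6$.

In the first case, the 5-cycle $w_1w_3b_3w_4w_2$ has angle 3 on both sides at $w_3$. By Lemma 4(a), one side is a pentagon triangulated from $w_3$. This gives $w_3\sim w_4$, which is false.

In the second case, the 6-cycle $c\,w_5b_5w_6c'o$ has an angle 2 at $w_5$. Each side contains two interior 6-vertices: one of $w_3,w_7$ and one of $w_4,w_8$. This contradicts Lemmas 4(b) and 3.

**Step 6: excluding Configuration I.** Suppose all edges $w_iw_{i+1}$ are inner. Then $U=B_1\cup B_3\cup\dots\cup B_9$ is in $\mathcal F$, and so is $U\cap B_{11}$. But this intersection consists of $B$, $f_9b_9$ and $f_{11}b_{11}$, and has deficiency 8.

So some $w_iw_{i+1}$ is in $\sigma$, and $Q=Q_0$. At least seven $w_i$ are then 6-vertices, and these lie in $W$. Renumber so that $Z=\{f_1,\dots,f_m\}$ with $m\ge5$, where $w_1w_2\in\sigma$ and $w_iw_{i+1}$ is inner for $2\le i\le m$. By (7), $w_1$ has only one corner. So $f_{11}$ is a face, and $c\,w_{11}w_{12}c'$ is a path in $\sigma$.

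If $w_3b_2b_3$ were a face, then $w_1$ and $b_2$ would be common neighbours of $w_2$ and $w_3$, hence adjacent. The link of the 6-vertex $w_3$ would then be the 5-cycle $w_1c\,w_5b_3b_2$. So this triangle is not a face, and (9) gives $\deg b_3=6$ and $b_4\sim w_5$.

Consider the 6-cycle $w_1w_3w_5b_4w_4w_2$. One side contains the 6-vertices $c$ and $c'$. The other contains the 6-vertex $b_3$ and has angle 4 at $w_3$. This again contradicts Lemmas 4(b) and 3. ∎

## 5. A global count

Let $Q_a$ be the subcomplex of $\sigma$ induced by $a$ and its neighbours in $\tau$. Let $\kappa_a$ be its number of components.

**Lemma 7.** Every inner edge lies in at most five tetrahedra. Also $\chi(Q_a)=\kappa_a$ for every $a$.

*Proof.* Suppose an inner edge $ay$ lies in at least six tetrahedra. By (5), it lies in exactly six and $\deg a=\deg y=6$. By (4), $\operatorname{st}a\cup\operatorname{st}y$ extends to a cluster at $a$. This contradicts Proposition 6(b).

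For the second statement, Alexander duality reduces us to showing that the vertices outside $Q_a$ induce a nonempty connected subgraph of $\sigma$. Let $\Sigma$ bound a cluster at $a$. One component $O'$ of this subgraph contains all vertices outside $\Sigma$, so $|O'|\ge3$.

Suppose $O$ is another component. Every face meeting $O$ lies in $\Sigma$. By Proposition 6, $O$ consists of 5-vertices.

If $|O|\ge4$, then $Q_a$ has at most eight vertices, so $a$ has at most two inner edges. A breadth-first tree from $a$ shows that the mod 2 cycle space of $Q_a$ is generated by cycles of length at most 5. One of these separates $O$ from $O'$, contradicting Lemma 4(a).

So $O$ is a vertex, an edge, a face, or a path on three vertices. By Lemma 4(a), the faces meeting $O$ form a patch $K$ of perimeter $\ell=5,6,6,7$ respectively. By flagness, $K$ and the cone from $a$ over $\partial K$ form a sphere in $\tau$. This sphere bounds a ball $P$ without interior vertices. If $P$ has $k$ interior edges, (2) and (5) give
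$$\ell\le\delta(P)=\ell+|O|-k.$$

The link of $a$ in $P$ avoids $O$, so it has $\ell-3$ chords. Thus $\ell-3\le k\le|O|$. This forces $O$ to be a face that meets no interior edge of $P$. The tetrahedron on that face then gives a 4-clique in $\sigma$, a contradiction. ∎

For $z\approx a$, let $g(a,z)$ be the number of components of the circle $\operatorname{lk}_\sigma z$ after removing $\operatorname{lk}_{Q_a}z$. Say that $a$ *dominates* $z$ if $g(a,z)=0$.

Let $Q_a$ have $v_a$ vertices, $e_a$ edges, $t_a$ faces and $i_a\le\kappa_a-1$ isolated vertices. Counting at each vertex gives $\sum_zg(a,z)=2e_a-3t_a+i_a$. By Lemma 7,
$$t_a-v_a+1=\sum_{z\approx a}\bigl(1-g(a,z)\bigr)-2(\kappa_a-1)+i_a.$$

By flagness, a face lies in $Q_a$ exactly when $a$ is a vertex of the tetrahedron on that face. So $\sum t_a=4(2v-4)$. If $\tau$ has $k$ inner edges, then $\sum(v_a-1)=2(3v-6+k)$. Summing over $a$ and using (2), we get
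$$2\delta(\tau)-2\le\sum_z\sum_{a\approx z}\bigl(1-g(a,z)\bigr)-\sum_a(\kappa_a-1). \tag{10}$$

If $a$ dominates $z$, flagness determines the link of $z$ in $\tau$. It is a polygon triangulated from $a$ if $a\sim z$, and a wheel centred at $a$ otherwise. In particular $z$ has at most one dominator. So each 5-vertex contributes at most 1 to the double sum in (10).

For a dominated 6-vertex $z$, Lemma 7 excludes the wheel. The vertex $a'$ opposite the dominator in $\operatorname{lk}_\sigma z$ then has $g(a',z)=2$. So each 6-vertex contributes at most 0.

The right side of (10) is therefore at most 12, and the left side is at least 12. Equality holds throughout, which gives:

- **(E1)** Every $Q_a$ is connected.
- **(E2)** Every 5-vertex is dominated.
- **(E3)** $g(a,z)\le1$, unless $z$ is a dominated 6-vertex and $a$ is opposite its dominator.

## 6. Equality is impossible

A dominated vertex has at most one inner edge, which goes to its dominator. A dominator has at least two inner edges, by the description of links above and Lemma 4(a). So a dominator is not dominated, and is a 6-vertex.

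Call an inner edge *long* if its ends have distance at least 3. By (E1) and (E2), both ends of a long edge are 6-vertices.

**Claim 1.** If $q$ has an inner edge and $r,x,p,z$ are consecutive in $\operatorname{lk}_\sigma q$, then $r\not\approx z$.

*Proof.* Otherwise $rz$ is a chord of $\operatorname{lk}_\tau q$. So $q$ is not dominated, and $r,z$ are opposite vertices of a hexagon. By (E3), each of $r,z$ is joined to all other vertices of one half of the hexagon. Chords cannot cross, so they use different halves. The hexagon is now triangulated by chords. By flagness, $q$ has no inner edge. ∎

**Claim 2.** After deleting some pendant vertices at distance 2 from $a$, the complex $Q_a$ is a connected surface. If $az$ is long, then $z$ lies in a face of $Q_a$ and is joined to $a$ by a path of length 3 in $Q_a$.

*Proof.* Suppose $g(a,x)\ge2$. By (E3), $x\sim a$ has a dominator $a'$ opposite $a$, and $xa'$ lies in no face of $Q_a$. Since $g(a,a')\le1$, the vertex $a'$ is pendant. Deleting all such vertices leaves a connected complex with connected links, hence a surface.

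The graph of this surface is 2-connected. If $z$ were at least four steps from $a$ in $Q_a$, there would be at least two vertices at two steps and two at three steps. So $Q_a$ would have at least 12 vertices. By Proposition 6 it would have exactly 12, and would contain all neighbours of some 6-vertex adjacent to $a$. That puts three vertices at two steps, giving at least 13 in total. ∎

**Claim 3.** Two adjacent 5-vertices $p,q$ cannot both have inner edges to the same vertex $a$.

*Proof.* Both would be dominated by $a$ and have distance 2 from it. Take $z$ as in Lemma 4(c), so that $az$ is long. Its link contains four $\sigma$-neighbours of $z$, namely $p$, $q$ and the next one on each side. By Claim 2 it also contains two $\sigma$-neighbours of $a$. These six vertices are distinct, contradicting Lemma 7. ∎

**Claim 4.** A patch of perimeter 6 with an interior 6-vertex is a wheel or has $\pi\ge6$.

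*Proof.* By Lemma 3 it suffices to exclude $P_5$. The dominator of a vertex lies in every tetrahedron at that vertex. So three 5-vertices on a face have the same dominator. Hence all five interior vertices of $P_5$ have a single dominator. It is adjacent in $\sigma$ to at most three of them, and these are consecutive on the inner pentagon. Two of the others contradict Claim 3. ∎

**Claim 5.** Let $a,x,p,q,z$ be as in Lemma 4(c), and let $zyra$ be a path in $\sigma$ with $y\ne p,q$ and $r\ne x$. Then $p$ and $q$ are not both 6-vertices.

*Proof.* Consider the side of $axqzyr$ containing $p$ and the side of $axpzyr$ containing $q$. They have no common interior vertex. Neither is a wheel, since $a$ and $z$ have distance 3. If $p$ and $q$ are 6-vertices, Claim 4 shows that both patches have $\pi=6$. But the first has angle 2 at $q$, contradicting wideness. ∎

**Suppose some vertex $a$ has a long edge.** By Claim 2, we can walk across edges through the faces of $Q_a$, starting at $a$, until we first meet a vertex $z$ at distance 3. The edge $pq$ just crossed has both ends at distance 2. Let $x$ be as in Lemma 4(c). Then $x\not\approx z$, since $\tau$ has no 5-clique.

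Choose a path $zyra$ in $Q_z$. Since $r\approx z$, we have $r\ne x$. If $y=q$, then $r\sim x$, so $r,x,p,z$ are consecutive around $q$. This contradicts Claim 1. Likewise $y\ne p$. By Claim 5 we may assume that $p$ is a 5-vertex, necessarily dominated by $a$.

Let $pzq'$ be the other face on $pz$. The edge $aq'$ is inner, so $q$ and $q'$ are 6-vertices by Claim 3. Also $y\ne q'$: otherwise $q'$ has distance 2 from $a$, and the preceding argument applies to the face $pzq'$.

The 6-cycle $axpzyr$ has $q$ and $q'$ on opposite sides and bounds no wheel. By Claim 4 each side has at least six interior 5-vertices. Together with $p$ this makes thirteen, a contradiction.

**Suppose there is no long edge.** Then no 5-vertex $u$ has an inner edge $ua$. Otherwise some face at $u$ would avoid the $\sigma$-neighbours of $a$. This face lies in $Q_a$, and by Lemma 4(c) it contains a vertex at distance 3 from $a$.

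Take a 5-vertex $x$, its dominator $a\sim x$, and the edge $pq$ opposite $a$ in $\operatorname{lk}_\sigma x$. The edges $ap$ and $aq$ are inner, so $p$ and $q$ are 6-vertices. Let $z$ be as in Lemma 4(c). The triangle $apq$ lies in $apqx$ and in a second tetrahedron $apqy$. We have $y\not\approx x$ by flagness, and $y\ne z$ because there is no long edge.

Suppose $y\sim q$. Since $y\not\sim x$, Lemma 4(a) shows that $y$ has distance 2 from $a$. So there is a face $x'qy$ with $x'\sim a$. Then $x'\sim x$, and $y,x',x,p$ are consecutive around $q$, contradicting Claim 1. The same argument excludes $y\sim p$.

Thus $p$ and $q$ both have distance 2 from $y$. Lemma 4(c) gives $y\sim z$. Consequently $y$ has distance 2 from $a$, through a vertex $r\ne x$. This contradicts Claim 5.

Both cases are impossible. **Every wide $\sigma$ therefore satisfies $\operatorname{tetvol}(\sigma)\ge2v-10$.**

## 7. The remaining tubes

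In $P_6$, choose a boundary vertex next to the angle 2, and add two faces to make it an interior 5-vertex. Call the result the *spiral cap*. It has 13 vertices, $\pi=6$, and angles $(4,3,3,3,3,2)$.

**Lemma 8.** If $\sigma$ is not wide, it is exceptional or contains the spiral cap.

*Proof.* Take a patch $K$ violating wideness, with as few faces as possible. By Lemma 3 and minimality, it has no chord. By (1), its angles average 3.

If some angle is 2, delete that vertex. Otherwise all angles are 3 and the perimeter is at most 5; delete one face along the boundary. Either way we get a patch $K'$ of perimeter at most 6, with one new boundary vertex $y$ of angle at least $\deg y-2$.

By minimality $y$ is a 5-vertex, so $K'$ is $P_5$ or $P_6$. Unless $K$ is the spiral cap, $y$ forms a face with two consecutive vertices of the inner pentagon. In that case $\sigma$ is exceptional. ∎

We will *grow* patches as follows. Suppose $K$ has perimeter 6, $\pi(K)=6$, angles at most 4, and only 6-vertices on its boundary. The complementary patch has no chord, since by [D] a chord would force an angle 1. So a vertex of angle 4 has exactly one neighbour outside $K$. Add the two remaining faces at that vertex. This changes the 4 into a 2 and raises the neighbouring angles by 1. We stop when the boundary contains a 5-vertex. Lemma 3 then describes the complement.

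### Proof of Theorem 1(a)

The icosahedron is exceptional, so $v\ge13$. By Sections 4–6 and Lemma 8, it remains to treat the case where $\sigma$ contains the spiral cap.

Such a $\sigma$ is determined by $v$. There is no fullerene triangulation with $v=13$, and just one with $v=14$ (see [ES2]). For $v\ge15$, grow the spiral cap until it stops, after $s$ steps. The angle sequence is preserved at each step. The complement is some $P_j$, with $j=6$ if $s>0$. Its angles are those of $(2,3,3,3,3,4)$, each lowered by at most 1, and this allows at most one way to attach $P_j$. So $v=13+s+j$ determines $\sigma$.

The triangulation $T_n$ of [DEW1] has vertices $0,\dots,n-1$ and the following faces:

- $\{k,k+1,k+6\}$ and $\{k,k+5,k+6\}$ for $0\le k\le n-7$;
- $\{0,i,i+1\}$ and $\{n-1,n-1-i,n-2-i\}$ for $1\le i\le4$.

They prove that $\operatorname{tetvol}(T_n)=2n-10$ for $n\ge13$.

Take $n=v+2\ge16$. Delete the degree-4 vertices $1$ and $n-2$, and insert the edges $\{2,6\}$ and $\{n-3,n-7\}$. The result is a fullerene triangulation with $v$ vertices, in which the cycle $8,\dots,13$ bounds a spiral cap. So it is $\sigma$. Restoring each deleted vertex costs two tetrahedra. Hence
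$$\operatorname{tetvol}(\sigma)\ge(2n-10)-4=2v-10.\qquad∎$$

### Proof of Theorem 1(b)

Let $\sigma$ be exceptional with $v\ge29$, and put $F=2v-4$. The four faces form one of the three triangulations of a hexagon: a fan, a central triangle with three ears, or a strip.

The faces meeting these six 5-vertices are surrounded by a closed walk, of length 5 for the fan and 6 otherwise. By [D] this walk is a cycle. It bounds a patch with angles
$$(3,3,3,3,3),\qquad(4,2,4,2,4,2),\qquad(4,3,2,4,3,2),$$
respectively. These are the caps of types $(5,0)$, $(3,3)$ and $(4,2)$. For each, we show that $v$ determines $\sigma$, and give a 3-chain of norm at most $F-7$ with boundary $\sigma$. By [T] this suffices.

**Type $(5,0)$.** As long as the boundary consists of 6-vertices, it is surrounded by another 5-cycle. Once a 5-vertex appears, the rest is a 5-wheel by Lemma 3. So $v=12+5j$, with $j\ge4$ rings of 6-vertices.

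Choose 6-vertices $a$ and $b$ strictly on opposite sides of a ring $\gamma$. Cone each side from its chosen vertex, and add the five tetrahedra joining $ab$ to the edges of $\gamma$. The total is $F-12+5=F-7$.

**Structure of the other two types.** Grow the cap in rounds. In each round, treat in turn the vertices that had angle 4 at its start. The initial boundary has no 5-vertex, since otherwise Lemma 3 gives $v\le18$.

Every angle sequence that occurs has at least two 2's. So when growth stops, the complement has $\pi=5$ and an angle 4. It is therefore $P_5$, attached in a unique way. Thus $v$ determines $\sigma$, and all $v-12\ge17$ of its 6-vertices appear before growth stops.

**Type $(3,3)$.** The vertices appear in triples $R_1,R_2,\dots$, and each added face meets three consecutive triples. Flip the three edges between $R_2$ and $R_4$, at a cost of three tetrahedra. This creates a separating triangle on $R_3$.

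Cut along that triangle to get two spheres with $F+2$ faces in total. Cone them from degree-6 vertices in $R_1$ and $R_5$. The total is $3+(F+2)-12=F-7$.

**Type $(4,2)$.** The vertices appear in pairs $x_n,y_n$, for $n\ge-1$. The added faces are $x_nx_{n+1}y_{n+3}$ and $x_ny_{n+2}y_{n+3}$, together with their images under $x\leftrightarrow y$.

Take the tetrahedron $x_2y_2x_4y_4$, the six tetrahedra
$$x_0x_1y_2y_3,\quad x_1x_2y_2y_4,\quad x_1y_2y_3y_4,\quad y_2y_3y_4x_5,\quad y_2x_4y_4x_5,\quad y_3y_4x_5x_6,$$
and their six images under $x\leftrightarrow y$. These thirteen tetrahedra form a ball. Its boundary consists of:

- the sixteen added faces with $0\le n\le3$;
- the triangles $x_0x_1y_2$, $x_1x_2y_2$ and their images, spanning the hexagon on levels $0,1,2$;
- the triangles $x_4y_4x_5$, $y_4x_5x_6$ and their images, spanning the hexagon on levels $4,5,6$.

Two spheres remain, with $F-16+8$ faces in total. They have degree-6 vertices on levels $-1$ and $7$, because at least seventeen 6-vertices appear. Coning from these gives a total of $13+(F-8)-12=F-7$. ∎
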